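# Kauzmann paradox: A sharp transition in the scalar multicomponent lattice model with many components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multicomponent lattice models have been used to argue that the Kauzmann entropy crisis is avoided by a smooth crossover. The exact support for this view comes from a vector model whose bonds are independent by construction, while the scalar model with random couplings has remained unsolved. Here we solve the scalar model in every dimension $d\ge2$ for a large number $M$ of particle types, taking the thermodynamic limit first. We prove that its entropy per particle is the positive part of the annealed entropy, with an error that vanishes uniformly in temperature. The entropy turn therefore sharpens into a Kauzmann transition, at which the bond energies freeze with a broad distribution. We also prove that the point-to-set length is asymptotically $\ln M$ divided by the entropy per particle.

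---

Extrapolated to low temperature, the configurational entropy of a supercooled liquid reaches zero at a positive temperature $T_K$ [1]. One resolution of this paradox is a transition to an ideal glass [2], of the kind found in the random energy model (REM) [3]. The mosaic picture adds a static length that diverges as the entropy vanishes [4,5]. The competing view is that local excitations round the transition into a crossover [6].

Gao *et al.* [7] studied the question with multicomponent lattice models (MCLM), which descend from the distinguishable-particle lattice model [8]. They solved a vector MCLM exactly and found a smooth turn, which occurs when almost all bonds have reached their lowest level. For the scalar MCLM they gave simulations and conflicting approximations. Annealed averaging predicts a finite $T_K$, whereas an uncorrelated-particle approximation with excitations, which they favored, predicts a smooth turn.

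Several related models have been analyzed. Campellone, Franz and Parisi [9] introduced finite-dimensional REMs, including translation-invariant ones, and treated them by counting arguments and one-dimensional numerics. The mosaic length of a chain with independent disorder on each bond was computed in Ref. [10]. Sasa [11] built a three-dimensional glass model from specially designed molecules. The closest rigorous result known to us is that of McGoff and Pavlov [12]. They allow each large cubic pattern over a fixed alphabet $\mathcal A$ with probability $p$, and show that the entropy tends to $\max\{0,\ln(p|\mathcal A|)\}$. Their constraints are hard and of growing range, so their theorem does not cover the MCLM.

In this work, we determine the quenched thermodynamics of the scalar MCLM at large $M$ and all temperatures. The annealed prediction is exact down to $T_K$, and the mechanism found for the vector model does not carry over. The results are stated below and proved in the Appendices.

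## I. Scalar MCLM

Each site $x$ of a periodic cubic lattice of side $L$ in $d\ge2$ dimensions holds a particle of type $\sigma_x\in\{1,\dots,M\}$. All types are equally numerous. The energy is

$$E=\sum_x\sum_{\alpha=1}^d V_{\alpha\,\sigma_x\,\sigma_{x+\mathbf e_\alpha}}. \tag{1}$$

The $dM^2$ couplings $V_{\alpha kl}$ are drawn once, independently, from a law $g$ on $[0,1]$. We assume that

$$c_1t^\gamma\le \Pr(V\le t)\le c_2t^\gamma\qquad(0\le t\le1) \tag{2}$$

for some $c_1,c_2>0$ and $\gamma>1/d$. The model of Ref. [7] has uniform $g$, so $\gamma=1$. We set $k_B=1$ and $\beta=1/T$.

We let $L\to\infty$ at fixed couplings. Let $f$ be the free energy per particle, and let $s$ and $u$ be the entropy and energy per particle of any translation-invariant equilibrium state. "With high probability" means with a probability over the couplings that tends to 1 as $M\to\infty$.

Put $z=\int e^{-\beta V}dg$, and let $\langle\cdot\rangle_\beta$ denote the average over independent bonds with law $e^{-\beta V}dg/z$. The annealed approximation [7] is

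$$f_0=-T\ln(Mz^d),\qquad u_0=d\langle V\rangle_\beta,\qquad s_0=(u_0-f_0)/T. \tag{3}$$

The entropy $s_0$ has a single zero, which defines $T_K$.

Equation (3) is not a bound obtained from Jensen's inequality. Each coupling can be used on a positive fraction of the lattice, so the true mean partition function is dominated by atypical samples with nearly vanishing couplings. Controlling this reuse is the main difficulty in proving the following result.

**Theorem 1.** *Let $T_*=\max(T,T_K)$ and $\delta=(\ln\ln M)^3/\ln M$. There is a constant $C=C(d,g)$ such that, with high probability, for all $T>0$ and all equilibrium states,*

$$|f-f_0(T_*)|\le CT_*\delta, \tag{4}$$

$$|s-s_0(T_*)|\le C\sqrt\delta,\qquad |u-u_0(T_*)|\le CT_*\sqrt\delta. \tag{5}$$

The entropy in Eq. (5) is not divided by $\ln M$. The theorem thus resolves the range $s=O(1)$, in which the turn takes place.

For uniform $g$, we have $T_K\simeq1/(eM^{1/d})$, and at fixed $T/T_K$,

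$$s\to\begin{cases}d\ln(T/T_K),&T\ge T_K,\\ 0,&T\le T_K.\end{cases} \tag{6}$$

In this limit there is no latent heat, and the specific heat jumps from $d$ to 0. Letting $T\to0$ in Eq. (4) gives the ground-state energy per particle,

$$u_{\rm gs}=\frac{d}{eM^{1/d}}\,[1+O(\delta)]. \tag{7}$$

Theorem 1 also holds for the shuffled, equally spaced couplings used in the simulations of Ref. [7] (see Appendix D).

Equation (6) separates the scalar model from both descriptions that give a smooth turn. In the same limit, the vector MCLM has the entropy of $d$ harmonic oscillators with level spacing $eT_K$, which is about $0.26\,d$ at $T_K$. The uncorrelated-particle approximation with excitations gives each particle the levels $eT_K[d!\,(i-\tfrac12)]^{1/d}$, $i=1,2,\dots$. Its limiting entropy is positive at every $T/T_K$, so it is not asymptotically exact.

## II. Bond statistics and mosaic length

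Correlations between perpendicular bonds at a common particle were observed at small $M$ in Ref. [7], and were taken to invalidate annealed averaging near $T_K$. At large $M$ these bonds become independent, even below $T_K$. Let $\mathbf V_x$ be the list of energies of the $d$ bonds from $x$ to $x+\mathbf e_\alpha$.

**Theorem 2.** *Choose $T>0$ and a measurable function $\psi:[0,1]^d\to[-1,1]$. Both may depend on $M$, but not on the couplings. With high probability, every equilibrium state $\mu$ satisfies*

$$\big|\mu(\psi(\mathbf V_x))-\langle\psi\rangle_{1/T_*}\big|\le C\sqrt\delta. \tag{8}$$

For uniform $g$ and $T\le T_K$, the bond energies are therefore asymptotically exponential with mean $T_K$. The entropy vanishes while almost every bond is still excited.

The growing order is instead detected by a cavity [5]. Draw an equilibrium configuration, keep it outside a cube of side $R$, and redraw the inside from its conditional law. Let $q(R)$ be the mean fraction of sites in the cube whose type is unchanged.

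**Theorem 3.** *Fix $T/T_K>0$ and $r>0$, and let $R=\lfloor r\ln M\rfloor$. Then, in probability and uniformly over equilibrium states,*

$$q(R)\to\begin{cases}1&\text{if }\limsup r\,s_0(T_*)<1,\\ 0&\text{if }\liminf r\,s_0(T_*)>1.\end{cases} \tag{9}$$

Above $T_K$, the mosaic length is thus

$$\xi\simeq\frac{\ln M}{s(T)}. \tag{10}$$

A rough count explains the constant. The cube touches $dR^{d-1}$ more bonds than its share $dR^d$, and each extra bond costs a factor of order $M^{-1/d}$. The number of alternative fillings is then about $\exp(sR^d-R^{d-1}\ln M)$. For uniform $g$, the limit of $\xi/\ln M$ is $1/[d\ln(T/T_K)]$, which diverges as $(T-T_K)^{-1}$.

## III. Discussions

The two MCLM variants have the same annealed entropy at high temperature but lose it in different ways. In the vector model, a particle that fits any $d$ preceding neighbors perfectly is always available, so the last entropy belongs to single excited bonds. The scalar model has no such guarantee. Its entropy counts collective rearrangements on the scale $\xi$, and these run out at $T_K$.

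The fixed composition is essential. For uniform $g$, the probability that some type has $\sum_\alpha V_{\alpha kk}\le tM^{-1/d}$ tends to $1-\exp(-t^d/d!)$. If the composition were free, a one-component crystal would violate Eq. (7) with nonvanishing probability. At equal composition, low-energy crystals with small unit cells involve too few types to matter (Lemma 1).

The transition is sharp in the limit $M\to\infty$, and we do not prove a singularity at finite $M$. The error bounds decay slowly, so they do not conflict with the smooth turns simulated for $M\le50$ in Ref. [7]. We also leave open whether the frozen state is aperiodic or consists of crystals with very large unit cells.

In summary, the scalar MCLM is a translation-invariant, nearest-neighbor model in finite dimensions whose entropy turn becomes a Kauzmann transition as the number of components grows. Its free energy, ground-state energy, bond statistics and mosaic length are all obtained exactly in this limit.

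## Appendix A: Model details and notation

Constants $C,c>0$ depend only on $d$ and $g$, and $M$ is large. We write $\mathbb E$ for the average over couplings and $H$ for Shannon entropy. Put

$$\lambda=\ln M,\qquad \ell=\lceil\lambda^3\rceil,\qquad n=\ell^d,\qquad \phi_0=\ln(Mz^d),$$

and let $Q$ be a cube of side $\ell$.

A *state* is a translation-invariant probability measure on configurations of $\mathbb Z^d$. It is *balanced* if each type has probability $1/M$. We use the following standard facts [13].

- The entropy per site $s(\mu)$ is affine in $\mu$, and $H(\sigma_Q)\ge n\,s(\mu)$.
- The free energy satisfies
$$\phi(\beta):=-\beta f=\max_{\mu\ \rm balanced}[s(\mu)-\beta u(\mu)]. \tag{A1}$$
- The maximizers, which are the equilibrium states, are Gibbs measures for Eq. (1) with suitable chemical potentials. In particular, they are Markov fields.

We also use the Gibbs inequality: the entropy of a random object plus the mean of a function $W$ of it is at most $\ln\sum e^W$.

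Assumption (2) implies

$$z\asymp\beta^{-\gamma}\ \text{ and }\ \operatorname{var}_\beta(\beta V)\ge c\quad(\beta\ge1),\qquad \langle(\beta V)^2\rangle_\beta\le A\quad(\beta\ge0), \tag{A2}$$

with $A$ a constant. The first estimate follows from $z=\int_0^\infty e^{-t}\Pr(V\le t/\beta)\,dt$. For the second, choose $t_0$ with $c_2(2t_0)^\gamma=c_1/2$. The events $\beta V\le t_0$ and $2t_0<\beta V\le1$ then both have tilted probability at least $c$. The third follows from $t^2e^{-t}\le Ce^{-t/2}$ and $z(\beta/2)\le Cz(\beta)$.

The derivative of $s_0$ with respect to $\ln T$ is $d\operatorname{var}_\beta(\beta V)$, and $0\le s_0-\phi_0\le C$. Hence $T_K$ is unique, $T_K\asymp M^{-1/(\gamma d)}$, and $-C\le\phi_0\le\lambda$ for $T\ge T_K$.

## Appendix B: Upper bound on the partition function

Fix $\beta\le\beta_K=1/T_K$ and a function $\chi$ on $[0,1]^d$ with $|\chi|\le2$ and $\langle e^\chi\rangle_\beta=1$. We show that, with probability $1-O(1/n)$, every balanced state satisfies

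$$s-\beta u+\mu(\chi(\mathbf V_x))\le\phi_0+C\delta. \tag{B1}$$

Define $T_1>T_K$ by $Mz^d=n\lambda$. We treat $T\ge T_1$ and $T\le T_1$ separately.

### 1. High temperatures

Let $Q^\circ$ be the set of sites of $Q$ whose $d$ forward neighbors lie in $Q$. Let $Z$ be the sum, over configurations of $Q$, of

$$\prod_{x\in Q^\circ}\exp\Big[\chi(\mathbf V_x)-\beta\sum_\alpha(\mathbf V_x)_\alpha\Big].$$

Order the sites, and call a site fresh if its type has not appeared earlier. The factors at fresh sites involve disjoint couplings and have mean $z^d$. The other factors are at most $e^2$. Therefore

$$\mathbb EZ\le M^{dn/\ell}(Mz^d+e^2n)^n.$$

By the Markov and Gibbs inequalities, with probability at least $1-e^{-n/\lambda}$,

$$s-\beta u+\mu(\chi)\le\ln(Mz^d+e^2n)+C/\lambda. \tag{B2}$$

This gives Eq. (B1) for $T\ge T_1$.

### 2. Sparsity of low-energy couplings

Call a triple $a=(\alpha,k,l)$ a *link*, and call it *light* if $V_a\le\lambda^4T_1$. By Eqs. (2) and (A2), a link is light with probability $p\le\lambda^CM^{-1/d}$.

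Let $\epsilon=C_1\ln\lambda/\lambda$, with $C_1$ large. A type is *rare* if it belongs to a set of $v\le1/\epsilon$ types spanning at least $dv$ light links.

**Lemma 1.** *With probability $1-O(1/n)$, every set of $v\le2n$ types spans at most $(d+\epsilon)v$ light links, and at most $M^{1/2}$ types are rare.*

*Proof.* For an integer $b\ge dv$, the mean number of $v$-sets spanning at least $b$ light links is at most

$$M^v\binom{dv^2}{b}p^b\le M^v(3vp)^b\le M^v\big(\lambda^{C_0}M^{-1/d}\big)^b,$$

where $C_0$ does not depend on $C_1$. For $b\ge(d+\epsilon)v$ and large $C_1$, this is at most $n^{-v}$. Summing over $v$ gives the first claim.

Taking $b=dv$ bounds the mean number of rare types by $\epsilon^{-2}M^{dC_0/C_1}\le M^{1/4}$. Markov's inequality gives the second claim. ∎

For the rest of this Appendix we work on this event.

### 3. Repeated types have repeated neighbors

The next definition is general enough to include the two replicas of Appendix E. Let $Q'$ be a translate of $Q$ that does not touch $Q$. A *pattern* consists of:

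- a nonempty set $\Omega\subset Q\cup Q'$, with a type $\sigma_x$ at each site;
- a set of bonds $(\alpha,x,y)$ with $x,y\in\Omega$, whose links $(\alpha,\sigma_x,\sigma_y)$ are light;
- a set $B\subset\Omega$ of *tagged* sites.

We require that two different bonds with the same link share neither their initial site nor their final site.

A bond is *straight* if $y=x+\mathbf e_\alpha$. The *irregularity* of a pattern is

$$I=\big(d|\Omega|-\#\text{straight bonds}\big)+\#\text{other bonds}+\#\text{bonds with exactly one end in }B.$$

Since $\Omega$ is finite, $I\ge1$.

Let $m_k$ count the sites of type $k$. Let $m_a$ count the bonds with link $a=(\alpha,k,l)$, and let $m_a'$ count the straight ones. The requirement above gives $m_a\le\min(m_k,m_l)$. Call $a$ *principal* if

$$m_a'>\tfrac45\max(m_k,m_l).$$

Let $J$ be the number of bonds whose link is not principal.

**Lemma 2.** *Every pattern has $J\le C(\epsilon n+I)\ln n$. The principal links $(\alpha,k,l)$ define partial injections $\pi_\alpha:k\mapsto l$, and $\pi_\alpha\pi_{\alpha'}k=\pi_{\alpha'}\pi_\alpha k$ whenever both sides are defined.*

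*Proof.* For $t=1,2,\dots$, let $G_t$ be the graph of types with $m_k\ge t$ and links with $m_a\ge t$. The function $\omega(m)=m\ln(2en/m)$, with $\omega(0)=0$, increases on $[0,2n]$. Apply Lemma 1 to $G_t$, multiply by $\omega(t)-\omega(t-1)$, and sum over $t$. This gives

$$\sum_a\omega(m_a)\le(d+\epsilon)\sum_k\omega(m_k).$$

Put $y_x=\ln(2en/m_{\sigma_x})$, so that $\sum_k\omega(m_k)=\sum_xy_x$. The left side equals $\sum_am_a\ln(m_k/m_a)$ plus the sum, over bonds, of $y$ at the initial site. That last sum is at least $d\sum_xy_x-I\ln(2en)$. Hence

$$\sum_am_a\ln(m_k/m_a)\le(2\epsilon n+I)\ln(2en). \tag{B3}$$

Using final sites gives the same bound with $m_l$ in place of $m_k$. All terms in both sums are nonnegative.

A nonprincipal link has either $m_a\le0.9\max(m_k,m_l)$ or $m_a'\le0.9\,m_a$. By the two bounds just proved, links of the first kind carry at most $C(\epsilon n+I)\ln n$ bonds. Links of the second kind carry at most $10I$ bonds. This bounds $J$.

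A site has at most one outgoing and one incoming straight bond in each direction, so each $\pi_\alpha$ is a partial injection. Suppose that $\pi_\alpha k=l$ and $\pi_{\alpha'}l=l'$. The number of sites $x$ of type $k$ with type $l'$ at $x+\mathbf e_\alpha+\mathbf e_{\alpha'}$ exceeds

$$m'_{\alpha kl}-\tfrac15m_l>\tfrac34m'_{\alpha kl}>\tfrac35m_k.$$

Thus $l'$ is the majority type at that displacement, whichever step is taken first. ∎

### 4. Counting commuting maps

A *$d$-grid* is a finite set with $d$ partial injections that commute in the sense of Lemma 2. A *defect* is a point at which some $\pi_\alpha$ or $\pi_\alpha^{-1}$ is undefined.

**Lemma 3.** *For $\kappa\ge1$, consider $d$-grids with at most $2n$ points in which the number of components plus the number of defects is at most $\kappa$. The number $N_d(\kappa)$ of their isomorphism classes is at most $n^{C\kappa}$.*

*Proof.* We use induction on $d$, starting from $N_0(\kappa)\le\kappa+1$.

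Mark every defect, every point sent to a defect by $\pi_d$, and one point in each component. At most $2\kappa$ points are marked. If $x$ and $\pi_\alpha x$ are unmarked, with $\alpha<d$, then both sides of

$$\pi_d\pi_\alpha x=\pi_\alpha\pi_dx \tag{B4}$$

are defined, and so they agree.

Call the components under $\pi_1,\dots,\pi_{d-1}$ *layers*. The *core* is the union of the layers that contain a marked point. It is a $(d-1)$-grid with at most $2\kappa$ components and $\kappa$ defects.

On a layer outside the core, each $\pi_\alpha$ with $\alpha<d$ is a permutation. By Eq. (B4) and injectivity, $\pi_d$ maps this layer isomorphically onto a layer. Iterating $\pi_d$ must reach the core, since otherwise the layers would close into a component with no marked point. The layers outside the core therefore form chains of copies leading into core layers, with at most one chain for each. The core and at most $2\kappa$ chain lengths determine everything except $\pi_d$ on the core.

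Deleting the marked points splits the core layers into at most $4(d-1)\kappa$ connected pieces. By Eq. (B4), $\pi_d$ on a piece is determined by its value at one point. Listing the chain lengths, the marked points, their images and one image per piece gives

$$N_d(\kappa)\le N_{d-1}(3\kappa)\,(2n+1)^{(4d+2)\kappa}.\qquad∎$$

### 5. An annealed inequality for patterns

Let $n_{\rm r}$ be the number of sites of a pattern $P$ that carry a rare type. Define

$$W(P)=\sum_{\rm bonds}\ln\frac{e^{-\beta V}}{z}-|\Omega|\ln M+\sum_{x\in B}\chi(\mathbf V_x), \tag{B5}$$

where the last sum omits sites that lack a forward straight bond. We write $\mathrm{Av}$ for an average at fixed couplings.

**Lemma 4.** *With probability $1-O(1/n)$, every probability law on patterns, even one depending on the couplings, satisfies*

$$H(P)+\mathrm{Av}\,W(P)\le C\,\mathrm{Av}(\epsilon n+I+n_{\rm r})\ln^2n. \tag{B6}$$

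*Proof.* We encode $P$ by its nonempty graphs $G_1,G_2,\dots$, each of which uses a coupling at most once. The principal links of $G_t$ form a grid. Let $\tilde m_k$ count the tagged sites of type $k$, and tag $k$ in $G_t$ if $\tilde m_k\ge t$.

The *complexity* $\kappa(G)$ of such a decorated graph is the total number of grid components, defects, nonprincipal links, and principal links with exactly one tagged end. Put $j=I+J$.

*Step 1: the total complexity is small.* The graphs have $|\Omega|$ vertices in total, and

$$\sum_{a\ \rm principal}m_a'\ge d|\Omega|-j.$$

So they have at most $2j$ defects in total, and exactly $J$ nonprincipal links. A component without a defect either has more than $1/\epsilon$ vertices or consists of rare types. There are thus at most $2j+2\epsilon n+n_{\rm r}$ components.

The total number of principal links with exactly one tagged end is at most

$$\sum_{a\ \rm principal}|\tilde m_k-\tilde m_l|\le I+\sum_{a\ \rm principal}(m_k+m_l-2m_a')\le3j.$$

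Altogether, $\sum_t\kappa(G_t)\le C(j+\epsilon n+n_{\rm r})$.

*Step 2: the weights add up.* Define $W(G)$ as in Eq. (B5), with links in place of bonds and vertices in place of sites. Evaluate $\chi$ on the $d$ principal links leaving a tagged vertex, whenever all of them are present.

The first two terms of $W(P)$ and of $\sum_tW(G_t)$ agree exactly. For the third, let $\chi_k$ be the value of $\chi$ on the principal links leaving $k$ in $G_1$, or 0 if one is missing. At most $j$ sites lack a straight principal bond in some forward direction, and there are at most $2j$ defects. Both third terms are therefore within $Cj$ of $\sum_k\tilde m_k\chi_k$. Hence

$$W(P)\le\sum_tW(G_t)+Cj.$$

*Step 3: few patterns have the same graphs.* Join neighboring sites of $\Omega$ by those straight principal bonds in direction 1 whose ends are both tagged or both untagged. This divides $\Omega$ into at most $2j$ segments. Given $G_1$, a segment is determined by its endpoints, its first type and its tag.

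The bonds are then determined by listing the missing straight bonds and the nonstraight bonds, at most $I$ items in all. So at most $n^{Cj}$ patterns have a given sequence $(G_t)$ and a given $j$.

*Step 4: average over the couplings.* Consider all decorated graphs on $1\le v\le2n$ types, whether or not their links are light. Their links are distinct, and different $\chi$ terms use disjoint links. Hence $\mathbb E\,e^{W(G)}=M^{-v}$.

There are at most $n^{C_2\kappa}$ isomorphism classes of complexity $\kappa$. Indeed, Lemma 3 counts the grids, and the nonprincipal links can be listed. The tags are determined by one bit per component and the links at which the tag changes. Each class has at most $M^v$ labelings by types. Therefore

$$X=\sum_Gn^{-(C_2+1)\kappa(G)}e^{W(G)}$$

has mean at most $2/n$. With probability at least $1-4/n$ we have $X\le1/2$, and so $X+X^2+\dots\le1$. This series is the sum of the product weights of all nonempty finite sequences of graphs.

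Steps 1–3 now give, for a large enough $C$,

$$\sum_P\exp\big[W(P)-C(j+\epsilon n+n_{\rm r})\ln n\big]\le\sum_{j\ge1}n^{-j}\le1.$$

The Gibbs inequality and Lemma 2 yield Eq. (B6). ∎

### 6. Temperatures between $T_K$ and $T_1$

Equation (B1) is trivial if $\beta u>2\lambda$, because $s\le\lambda$ and $\phi_0\ge-C$. Otherwise, the mean number of nonlight bonds per site is at most $u/(\lambda^4T_1)\le2\lambda^{-3}$.

Draw $\sigma$ from $\mu$. Take the pattern with $\Omega=Q$, all light lattice bonds inside $Q$, and any random tagged set $B$. Let $\partial B$ be the set of lattice bonds inside $Q$ with exactly one end in $B$.

On average $O(n\lambda^{-3})$ straight bonds are missing, and each costs at most $\ln(1/z)+2\le\lambda$ in $W$. Balance gives $\mathrm{Av}\,n_{\rm r}\le nM^{-1/2}$. Also $H(P)\ge ns$ and $\epsilon\ln^2n=O(\delta)$. Lemma 4 gives

$$s-\beta u+\frac1n\mathrm{Av}\sum_{x\in B}\chi(\mathbf V_x)\le\phi_0+C\delta+\frac{C\ln^2n}{n}\,\mathrm{Av}|\partial B|. \tag{B7}$$

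Taking $B=Q$ proves Eq. (B1).

## Appendix C: Lower bound on the partition function

Let $\eta=C_3\ln\lambda/\lambda$, with $C_3$ large, and fix $\beta>0$ with $s_0\ge2d\eta$. We show that, with probability $1-O(M^{-c})$, some balanced state satisfies

$$s-\beta u\ge\phi_0-C\lambda^{-2},\qquad u\le u_0+CT\eta. \tag{C1}$$

As in Ref. [12], we apply the second-moment method to periodic blocks. We truncate the energies of subsystems, a standard device for REMs [14]. We then correct the composition.

### 1. Periodic blocks

Consider labelings $\sigma$ of the torus $(\mathbb Z/\ell\mathbb Z)^d$ by $n$ distinct types. For a nonempty connected set $F$ of $b$ bonds covering $v$ sites, put $j=2dv-2b$. This counts the pairs formed by a site of $F$ and an incident bond outside $F$. These pairs determine $F$, so at most $(2dn)^j$ sets have a given $j$.

Put $\bar w=\langle\beta V\rangle_\beta$. Call a labeling *typical* if $\beta E\le dn(\bar w+\eta)$ and every connected $F$ satisfies

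$$\sum_F\beta V\ge b(\bar w-\eta)-\frac{(j+1)\lambda}{20d}. \tag{C2}$$

Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$, we have $\langle e^{t(\bar w-\beta V)}\rangle_\beta\le e^{At^2/2}$ for $t\ge0$. Take $t=2\eta/A$. Under the tilted law, Eq. (C2) then fails for a given $F$ with probability at most

$$\exp\Big[-\frac{\eta(j+1)\lambda}{10dA}\Big]\le(2dn)^{-2(j+1)}.$$

Sum over $F$, and apply Chebyshev's inequality to $E$. The tilted probability $p_0$ of being typical is then at least $1/2$.

Define

$$w(\sigma)=\mathbf 1_{\rm typical}\,z^{-dn}e^{-\beta E(\sigma)},\qquad Y_k=\sum_{\sigma:\,\sigma_0=k}w(\sigma).$$

The mean of $Y_k$ is $y=p_0(M-1)\cdots(M-n+1)$.

**Lemma 5.** $\operatorname{var}Y_k\le M^{-3/10}y^2$.

*Proof.* Given $\sigma$ and $\sigma'$, consider the bonds of $\sigma$ whose links also occur in $\sigma'$. If there are none, the two weights are independent. Otherwise, apply Eq. (C2) to each component of this set. Since $\bar w+\ln z\ge2\eta-\lambda/d$,

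$$\mathbb E\,w(\sigma)w(\sigma')\le\prod_{\rm components}M^{b/d+(j+1)/(20d)}e^{-\eta b}.$$

Links carry directions and the types are distinct, so each component appears in $\sigma'$ as a translate. A uniformly random labeling $\sigma'$ thus contains the given links with probability at most

$$\prod_{\rm components} n(M-n)^{-v}\le2\prod_{\rm components} nM^{-v}.$$

Conditioning on $\sigma_0'=k$ costs at most a factor $M$. Using $v-b/d=j/(2d)$ and $p_0\ge1/2$, we obtain

$$\frac{\operatorname{var}Y_k}{y^2}\le8M(e^\Sigma-1),\qquad \Sigma=\sum_{F\ \rm connected}nM^{-(9j-1)/(20d)}e^{-\eta b}.$$

Sets with $b\ge\ell$ contribute at most $Me^{-\eta\ell}\le M^{1-\lambda}$.

If $b<\ell$, no axis line of the torus lies wholly in $F$. Each line meeting $F$ then contributes at least 2 to $j$. A single bond meets $2d-1$ lines, so $j\ge4d-2\ge3d$. These sets contribute at most $M^{-53/40+o(1)}$, and the lemma follows. ∎

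Let $\theta=M^{-1/20}$, and call $k$ bad if $|Y_k-y|>\theta y$. A bad type has $Y_k+y\le3(Y_k-y)^2/(\theta^2y)$. By Lemma 5 and Markov's inequality, with probability $1-O(M^{-1/10})$,

$$\sum_{k\ \rm bad}(Y_k+y)\le M^{9/10}y.$$

By translation symmetry, the labelings containing $k$ have total weight $nY_k$. Discard every labeling that contains a bad type. The remaining weight is

$$Y\ge(1-\theta)My-nM^{9/10}y\ge(1-2\theta)My.$$

Under the law $w/Y$ on the remaining labelings, the mean fraction $\nu_k$ of each type is at most $(1+4\theta)/M$. Moreover,

$$H(\sigma)-\beta\,\mathrm{Av}E=\ln Y+dn\ln z\ge n\phi_0-C.$$

Draw one labeling from this law and keep only its *seam*, the at most $dn/\ell$ sites with a zero coordinate. Tile $\mathbb Z^d$ with independent labelings conditioned on that seam, and shift the tiling uniformly at random. Bonds between tiles reproduce the wrapping bonds of the torus. The conditioning costs at most $d\lambda/\ell$ in entropy per site. The resulting state $\mu_1$ has composition $\nu$ and satisfies Eq. (C1).

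### 2. Restoring equal composition

**Lemma 6.** *With probability $1-O(1/M)$, every nonempty set $S$ of types admits a state $\mu_S$ whose composition is uniform on $S$ and whose energy satisfies $u\le C(\lambda/|S|)^{1/(\gamma d)}$.*

*Proof.* For $i\le M$, let $t_i=[(d+2)\lambda/(c_1^di)]^{1/(\gamma d)}$. Take $i$ tuples $(k_1,\dots,k_d)$, no two of which agree in any coordinate, and take $i$ types $l$. Say that a tuple and a type *fit* if $V_{\alpha k_\alpha l}\le t_i$ for all $\alpha$.

These $i^2$ events are independent. By Eq. (2), none occurs with probability at most $M^{-(d+2)i}$. There are at most $M^{(d+1)i}$ choices of tuples and types. So, with probability $1-O(1/M)$, a fitting pair exists for every $i$ and every choice.

Now fill $|S|$ copies of a large cube in parallel, in lexicographic order. At each site, use every type in $S$ in exactly one copy. On the lower faces do this arbitrarily. At any other site, each copy supplies the tuple of its $d$ preceding neighbors, and no two tuples agree in any coordinate. While $i$ copies and $i$ types remain, match a fitting pair.

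Since $\gamma d>1$, the cost per site and copy is at most $d|S|^{-1}\sum_{i\le|S|}t_i\le Ct_{|S|}$. Choose a copy at random, repeat it periodically, and shift it at random. The faces are negligible if the cube is large enough. ∎

The missing composition $\nu_k'=1/M-(1-4\theta)\nu_k$ lies in $[0,1/M]$ and has total mass $4\theta$. With $S_t=\{k:\nu_k'>t\}$, the state

$$\mu=(1-4\theta)\mu_1+\int_0^{1/M}|S_t|\,\mu_{S_t}\,dt$$

is balanced. By Lemma 6 and Jensen's inequality, the integral contributes an energy of at most

$$C(\lambda/M)^{1/(\gamma d)}\,\theta^{1-1/(\gamma d)}\le T_KM^{-c}.$$

The entropy falls by at most $4\theta\lambda$. Hence $\mu$ satisfies Eq. (C1).

## Appendix D: Exact thermodynamics

### 1. Proof of Theorem 1

Define $T_2$ by $s_0(T_2)=2d\eta$. By Eq. (A2), $T_2=T_K[1+O(\eta)]$.

Choose $O(\lambda^2)$ points of $[0,\beta_K]$, including $1/T_2$ and both endpoints, between which $\phi_0$ changes by at most $1/\lambda$. With high probability, Eq. (B1) with $\chi=0$ holds at all these points, and Eq. (C1) holds at those with $0<\beta\le1/T_2$. At $\beta=0$ we have $\phi=\phi_0$.

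Both $\phi$ and $\phi_0$ are nonincreasing in $\beta$. It follows that $f\ge f_0-CT\delta$ for all $T\ge T_K$, and that $f\le f_0+CT\delta$ for all $T\ge T_2$.

Equation (C1) at $T_2$ supplies a balanced state with $u\le u_0(T_K)+CT_K\eta$. Since $s\ge0$ and $u_0(T_K)=f_0(T_K)$, this gives

$$f(T)\le f_0(T_K)+CT_K\eta\qquad\text{for all }T.$$

On $[T_K,T_2]$, $f_0$ varies by $O(T_K\eta)$. For $T\le T_K$, monotonicity gives $f(T)\ge f(T_K)\ge f_0(T_K)-CT_K\delta$. Together these bounds prove Eq. (4).

An equilibrium state at $T$ satisfies $f(T')\le f(T)-(T'-T)s$ for every $T'$. The function $T\mapsto f_0(T_*)$ has derivative $-s_0(T_*)$, whose slope is at most $C/T_*$ in magnitude. Taking $T'=T+T_*\sqrt\delta$ and using Eq. (4) gives $s\le s_0(T_*)+C\sqrt\delta$.

The matching lower bound follows from $T'=T(1-\sqrt\delta)$ when $T\ge T_K$, and from $s\ge0$ otherwise. Finally, $u=f+Ts$. This proves Eq. (5). ∎

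For the shuffled model, replace independent uniform couplings by equally spaced values in the same order. By the Dvoretzky–Kiefer–Wolfowitz inequality [15], with high probability no coupling moves by more than $\lambda/M$. Then $f$ changes by at most $d\lambda/M=o(T_K\delta)$. So Eq. (4) still holds, and Eq. (5) follows from it as above.

### 2. Proof of Theorem 2

Let $\beta_*=1/T_*$. By Eq. (4), every equilibrium state at $T$ satisfies

$$s-\beta_*u\ge-\beta_*f\ge\phi_0(\beta_*)-C\delta. \tag{D1}$$

Apply Eq. (B1) at $\beta_*$, with $\chi=\tau\psi-\ln\langle e^{\tau\psi}\rangle_{\beta_*}$ and $|\tau|\le1$. Since $\ln\langle e^{\tau\psi}\rangle\le\tau\langle\psi\rangle+\tau^2/2$, we obtain

$$\tau\big[\mu(\psi)-\langle\psi\rangle_{\beta_*}\big]\le\tau^2/2+C\delta.$$

Taking $\tau=\pm\sqrt\delta$ proves Eq. (8). ∎

## Appendix E: Mosaic length

We now prove Theorem 3. In this Appendix, $\beta$ and all annealed quantities are evaluated at $T_*$. Since $T/T_K$ is fixed, $\phi_0$ and $\beta u_0$ are bounded, $T_*\le T_1$, and $\ln(1/z)=\lambda/d+O(1)$. All estimates hold with high probability, uniformly over equilibrium states.

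The sites with a coordinate divisible by $R+1$ form *walls*, which cut the lattice into cavities of side $R$. Draw $\sigma$ from the equilibrium state $\mu$, and obtain $\sigma'$ by redrawing every cavity. By the Markov property, the cavities are independent given the walls, and $\sigma'$ also has law $\mu$.

Let $D$ be the set of sites where $\sigma$ and $\sigma'$ differ. We define the following mean quantities per lattice site:

- $\varrho=1-q(R)+o(1)$, the density of $D$;
- $\zeta$, the number of bonds with exactly one end in $D$;
- $u_D$, the energy of $\sigma'$ on bonds touching $D$;
- $s'$, the entropy of the cavities given the walls.

A row of a cavity that meets $D$ contains at most $R$ sites of $D$ and supplies at least two boundary bonds. Hence

$$\zeta\ge2d\varrho/R. \tag{E1}$$

### 1. Two replicas

Form an untagged pattern from $\sigma$ on $Q$ and from $\sigma'$ on the copy of $D\cap Q$ in $Q'$. Include the light bonds of $\sigma$ inside $Q$. Include also the light bonds of $\sigma'$ inside $Q$ that touch $D$, moving their ends in $D$ to $Q'$. When two bonds leave or enter the same site in the same direction, their other ends have different types. The result is therefore a valid pattern.

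Incomplete cavities occupy a fraction $O(\lambda^{-2})$ of $Q$. Up to errors $O(n\lambda^{-2})$, the pattern has on average $n(1+\varrho)$ sites and $n[d(1+\varrho)+\zeta/2]$ bonds. Its mean irregularity is at most $Cn(\zeta+\lambda^{-2})$. Its mean energy is at most $n(u+u_D)[1+o(1)]$, and its entropy is at least $n[s+s'-o(1)]$.

Lemma 4 with $\chi=0$ gives

$$s+s'-\beta(u+u_D)-(1+\varrho)\phi_0+\frac\zeta2\ln\frac1z\le C\zeta\ln^2n+o(1).$$

By Eq. (D1) and $\ln^2n=o(\lambda)$, this becomes

$$s'+[1-o(1)]\frac{\zeta\lambda}{2d}\le\varrho\phi_0+\beta u_D+o(1). \tag{E2}$$

The right side is bounded, because $u_D\le u$. Hence $\zeta=O(1/\lambda)$.

### 2. Energy of the rearranged region

Fix $K\ge1$. Put $\psi=-K^{-1}\min(K,\beta\sum_\alpha V_\alpha)$ and $\tau=K^{-2}$, and define $\chi$ as in Appendix D2. Apply Eq. (B7) to $\sigma'$ with $B=Q\setminus D$. The boundary term is $o(1)$, so Eq. (D1) gives

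$$\frac1n\mathrm{Av}\sum_{x\in B}\big[\psi(\mathbf V_x)-\langle\psi\rangle_\beta\big]\le\frac\tau2+o(1).$$

By Eq. (A2), $-K\langle\psi\rangle_\beta\ge\beta u_0-C/K$. The sites outside $D$ with a forward neighbor in $D$ have density at most $\zeta=o(1)$. The bonds not touching $D$ therefore satisfy

$$\beta(u-u_D)\ge(1-\varrho)\beta u_0-C/K-o(1).$$

Theorem 1 gives $\beta u=\beta u_0+o(1)$, and $K$ is arbitrary. Thus $\beta u_D\le\varrho\beta u_0+o(1)$. Equations (E1) and (E2) now yield

$$0\le s'\le\varrho\,(s_0-1/r)+o(1). \tag{E3}$$

If $\limsup rs_0<1$, this forces $\varrho\to0$, and so $q\to1$.

### 3. Entropy of the walls

Let $s_\alpha$ be the entropy per site of $\mu$ restricted to a hyperplane normal to $\mathbf e_\alpha$. The derivation of Eq. (B2), carried out in $d-1$ dimensions with $\chi=0$, gives

$$s_\alpha\le\beta u+\ln(Mz^{d-1}+e^2n)+o(1)=\lambda/d+O(1).$$

By the chain rule and subadditivity of entropy,

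$$s'\ge s-\frac1{R+1}\sum_\alpha s_\alpha\ge s_0-1/r-o(1).$$

If $\liminf rs_0>1$, comparison with Eq. (E3) forces $\varrho\to1$, and so $q\to0$. ∎
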